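# Overcoming the Standard Quantum Limit with an Optomechanical Hybrid System Containing the Fewest Possible Qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the measurement-added noise of a hybrid optomechanical force sensor whose noise-cancelling ancilla has a finite number $d$ of levels. Existing analyses of coherent quantum noise cancellation (CQNC) treat the ancilla as a boson, even when it is a single qubit. For every $d$ we construct an ancilla with exactly harmonic drift and obtain the power spectral density (PSD) in closed form, with no low-excitation approximation. At cooperativity $C$, about $C\ln C$ levels, or $\log_2(C\ln C)$ qubits, reach the CQNC noise floor at all frequencies. The same number can instead reach the lower dissipative quantum limit at any one chosen frequency. We also prove that this size is optimal, including its leading constant, when the mechanical quality factor is at least $C$. No Markovian ancilla with asymptotically fewer levels comes within any fixed factor of the floor.

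## I. Introduction

Optomechanical cavities convert weak forces into optical phase shifts and are among the most sensitive force detectors available [2]. The light adds two kinds of noise. Shot noise falls with laser power, radiation-pressure back-action grows with it, and their balance defines the standard quantum limit (SQL) [3].

The SQL can be passed by squeezing or by variational readout [4]. Tsang and Caves proposed another route, CQNC, in which a negative-mass ancilla responds to the back-action force oppositely to the mirror [5]. The idea has been developed for optical ancillas [6,7] and atomic ensembles [8,9], and it has been combined with an optical parametric amplifier (OPA) [10]. Back-action evasion with a spin ensemble has been observed [11].

Roy and Sarma recently proposed using one superconducting qubit as the ancilla [1]. For a mirror of frequency $\Omega$ and damping rate $\gamma$, they arrive at the noise floor first found in Ref. [6],

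$$
S_{\rm CQNC}(\omega)=\frac{\omega^2+\Omega^2+\gamma^2/4}{2\Omega^2}. \tag{1}
$$

They have since considered quantum-dot and magnon ancillas [12]. For general linear meters, Khalili and Zeuthen showed that the ultimate stationary bound is the dissipative quantum limit (DQL), which equals $|\omega|/\Omega$ in these units [13].

All these analyses describe the ancilla as a boson. For qubits this is a serious restriction, because the force being cancelled also heats the ancilla, to about $C$ excitations. The bosonic description of $N$ spins therefore needs $N\gg C$. For one qubit it fails as soon as back-action matters.

Here we remove this approximation. We give an exactly solvable $d$-level ancilla that reaches Eq. (1), or goes below it off resonance, with a number of qubits logarithmic in $C$. We then prove a matching lower bound on $d$. Master equations for deformed oscillators and their thermal states have been studied before [14]. To our knowledge, the particular deformation used here and its exact closure are new. The lower bound ends with a standard counting inequality [15], which has recently been used to bound the memory needed to simulate dephasing processes [16].

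Section II defines the sensor. Section III constructs the ancilla and computes the added noise. Section IV gives the resulting sensitivity and the optimal size, and Section V concludes. Two appendices contain the remaining proofs.

## II. The System

The sensor consists of a resonantly driven cavity, a mirror with quadratures $x,p$, an OPA and a $d$-level ancilla. With $\hbar=1$, its linearized Hamiltonian is

$$
H=\frac{\Omega}{2}(x^2+p^2)+i\mathcal G(a^{\dagger2}-a^2)+g\,x_a(x+X)+H_A. \tag{2}
$$

Here $x_a$ is the amplitude quadrature of the cavity mode $a$, and $0\le\mathcal G<\kappa/4$, where $\kappa$ is the cavity decay rate. The operators $X$ and $H_A$ are Hermitian $d\times d$ matrices. The ancilla may also couple to Markovian baths.

The ancilla in Eq. (2) couples to the light, as in Refs. [5–12]. In Ref. [1] the qubit couples only to the mirror. In the Langevin equations of that arrangement, back-action and signal enter only through their sum in $\dot p$, so the qubit cannot cancel one and keep the other. The cancellation derived in the appendix of Ref. [1] assumes a constraint that holds only at isolated frequencies.

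We work throughout in the broadband-cavity limit, where $\kappa/2-2\mathcal G$ exceeds all other rates. Eliminating the cavity gives

$$
\dot x=\Omega p,\qquad \dot p=-\Omega x-\gamma p+f+\sqrt\gamma\,(F_{\rm ext}+F_{\rm th}),\qquad y=x+X+w. \tag{3}
$$

The back-action force is $f=-gx_a$, the rescaled output phase quadrature is $y$, and $w$ is the input shot noise. Both $f$ and $w$ are white and Gaussian. Their symmetrized PSDs are $k$ and $1/(4k)$, and $[f(t),w(t')]=i\delta(t-t')$. We write

$$
k=2\gamma C,\qquad C=\frac{g^2}{\kappa\gamma(1-4\mathcal G/\kappa)^2},\qquad Q=\frac\Omega\gamma. \tag{4}
$$

Neither the mirror nor the ancilla changes $f$. The ancilla feels the Hamiltonian $-fX$, so its state obeys

$$
\dot\rho=\mathcal L\rho=-i[H_A,\rho]+\sum_j\mathcal D[L_j]\rho+k\,\mathcal D[X]\rho, \tag{5}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We consider stationary operation.

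Let $\chi(\omega)=\Omega/(\Omega^2-\omega^2-i\gamma\omega)$. The motion caused by back-action is $u=\chi f$, and the residual left after cancellation is $e=u+X$. The force estimator is

$$
\hat F=\frac{y}{\sqrt\gamma\,\chi}=F_{\rm ext}+F_{\rm th}+\frac{e+w}{\sqrt\gamma\,\chi}.
$$

As in Ref. [1], we leave out the independent thermal background. The residual depends on the optical input only through $f$, and the vacuum wave function is real. Hence $e$ and $w$ have no symmetrized correlation, and

$$
S_{\rm add}=\frac{1}{8C\gamma^2|\chi|^2}+S_{\rm res},\qquad S_{\rm res}=\frac{S_e}{\gamma|\chi|^2}, \tag{6}
$$

where $S_e$ is the symmetrized PSD of $e$. Without an ancilla, $S_{\rm res}=2C$. Minimizing over $C$ then gives $S_{\rm SQL}=1/(\gamma|\chi|)$.

## III. Force Sensing with Coherent Quantum Noise Cancellation

We begin with a bosonic template, for which $[X,P]=i$. For $r>0$, take

$$
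H_A=-\frac\Omega2(X^2+P^2)-\frac\gamma4(XP+PX),\qquad L=\sqrt{\frac\gamma2}\Big(\frac{X}{\sqrt r}+i\sqrt r\,P\Big). \tag{7}
$$

The second term of $H_A$ makes the susceptibility exactly $-\chi$; a term of this kind is also used in Ref. [17]. The parameter $r$ squeezes the bath. The drift is

$$
\mathcal L^\dagger X=-\Omega P-\gamma X,\qquad \mathcal L^\dagger P=\Omega X, \tag{8}
$$

and the diffusion rates of $X$ and $P$ are $\gamma r/2$ and $k+\gamma/(2r)$. The stationary covariances are therefore

$$
V_{XX}=C+\frac{r+r^{-1}}4,\qquad V_{XP}=-\frac{4C+r^{-1}}{4Q},\qquad V_{PP}=V_{XX}-\frac{V_{XP}}Q.
$$

Define the occupation $n$ and the parameters $q$ and $\theta$ by

$$
\Big(n+\frac12\Big)^2=\det V=V_{XX}^2+\frac{4rC+1}{16Q^2},\qquad q=e^\theta=1+\frac1n. \tag{9}
$$

The mode operator

$$
b=\frac{(n+\frac12)X+i(V_{XX}P-V_{XP}X)}{\sqrt{(2n+1)V_{XX}}}
$$

satisfies $[b,b^\dagger]=1$, $\langle b^\dagger b\rangle=n$ and $\langle b^2\rangle=0$. In terms of $b$, the operators $X$, $P$ and $L$ are linear. Up to a constant,

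$$
H_A=\omega_b\,b^\dagger b+\tfrac12(h\,b^{\dagger2}+\bar h\,b^2) \tag{10}
$$

for some real $\omega_b$ and complex $h$.

We now pass to $d$ levels. Define

$$
\hat N=\sum_{m=0}^{d-1}m|m\rangle\langle m|,\qquad Z=\sum_{m=1}^{d-1}\sqrt{\ell_m}\,|m-1\rangle\langle m|,\qquad \ell_m=m-d\,\frac{q^m-1}{q^d-1}. \tag{11}
$$

Here $\ell_0=\ell_d=0$, and convexity of $q^m$ gives $\ell_m>0$ in between. The finite ancilla is obtained by replacing $b^\dagger b$ with $\hat N$ in Eq. (10), and replacing $b$ with $Z$ in the rest of $H_A$ and in $X$, $P$ and $L$. Its commutator is

$$
[X,P]=iK,\qquad K=[Z,Z^\dagger]=1-\varepsilon q^{\hat N},\qquad \varepsilon=\frac{d(q-1)}{q^d-1}. \tag{12}
$$

Appendix A proves three properties of this ancilla:

1. The drift equations (8) remain exact operator identities.
2. The unique stationary state is $\rho\propto q^{-\hat N}$.
3. In this state $\langle(1-K)^2\rangle=\nu$ and $\langle K^2\rangle=1-\nu$, where

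$$
\nu=\left[\frac{d\sinh(\theta/2)}{\sinh(d\theta/2)}\right]^2. \tag{13}
$$

The noise terms of a quantum Langevin equation are commutators with the coupling operators [18]. Each of them therefore acquires one factor of $K$. In Itô form,

$$
\dot X=-\Omega P-\gamma X+\sqrt{\frac{\gamma r}{2}}\,K\xi_1,\qquad \dot P=\Omega X+Kf+\sqrt{\frac{\gamma}{2r}}\,K\xi_2. \tag{14}
$$

The bath quadratures $\xi_{1,2}$ have unit PSD and no symmetrized cross-correlation. Solving Eq. (14) and adding $u$ gives

$$
e(\omega)=\chi(\omega)\left[(1-K)f-\sqrt{\frac{\gamma}{2r}}\,K\xi_2-\frac{i\omega}{\Omega}\sqrt{\frac{\gamma r}{2}}\,K\xi_1\right], \tag{15}
$$

where each product is formed in time and then Fourier transformed.

The operator $K(t)$ depends only on earlier inputs. By the Itô isometry, $(1-K)f$, $K\xi_1$ and $K\xi_2$ are white and have no symmetrized cross-correlations. Their PSDs are $k\nu$, $1-\nu$ and $1-\nu$. This proves our first result.

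**Theorem 1.** For every $d\ge2$ and all $C,Q,r>0$, the ancilla defined by Eq. (11) gives exactly

$$
S_{\rm add}(\omega)=\frac{1}{8C\gamma^2|\chi|^2}+2\nu C+(1-\nu)\,S_r(\omega),\qquad S_r(\omega)=\frac12\left(\frac1r+\frac{r\omega^2}{\Omega^2}\right). \tag{16}
$$

## IV. Results and Discussion

Equation (16) interpolates between the bare sensor, $\nu=1$, and perfect cancellation, $\nu=0$. The number $\nu$ is the fraction of back-action noise that survives.

For one qubit, Eq. (13) gives $1-\nu=(2n+1)^{-2}\le(2C+1)^{-2}$. The single-qubit member of this family thus removes almost none of the back-action at large $C$.

Adding qubits changes this quickly. For fixed $r$ and $Q\ge1$, Eq. (9) gives $n=C+O(1)$. When $d\theta$ is large, $\nu=(1+o(1))(d\theta)^2e^{-d\theta}$, and $\nu$ always decreases with $d$. Hence

$$
\nu C\to0\quad\text{whenever}\quad d\ge\frac{\ln C+3\ln\ln C}{\theta}=(1+o(1))\,C\ln C. \tag{17}
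$$

Since $S_r\ge1/(2r)$, the ratio $S_{\rm res}/S_r$ then tends to one uniformly in frequency. For $r=1$ we have $S_1<S_{\rm CQNC}$, so the floor (1) is reached at all frequencies.

As an example, take $C=10^3$, $Q=10^4$, $r=1$ and 14 qubits. Equation (13) gives $\nu\approx2.1\times10^{-5}$, so the back-action term falls from $2000$ to about $0.04$. At $\omega=\Omega+45\gamma$, the total added noise is about 44 times below the SQL. The usual ensemble treatment would require many more than $10^3$ spins.

The floor (1) can also be passed. Choosing $r=\Omega/\omega_0$ for a frequency $\omega_0>0$ gives

$$
S_r(\omega_0)=\frac{\omega_0}{\Omega}. \tag{18}
$$

This is below Eq. (1) by a factor of at least $(\omega_0^2+\Omega^2)/(2\omega_0\Omega)$, which is about 5 at $\omega_0=10\Omega$. With $d$ as in Eq. (17), the total $S_{\rm add}(\omega_0)$ tends to this value as $C\to\infty$.

Equation (18) is the DQL, known for linear meters [13], and the same commutator argument shows that no nonlinear ancilla does better. For any ancilla, $X+w$ is a free output field. Thus $e+w=u+(X+w)$ has the two-time commutator $i[\chi(t-t')-\chi(t'-t)]$, where $\chi(t)$ is the impulse response. Its PSD is therefore at least $|{\rm Im}\,\chi(\omega)|$, which gives $S_{\rm add}\ge|\omega|/\Omega$.

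It remains to ask whether another design could be smaller. Let $d_{\min}$ be the least $d$ for which some choice of $X$, $H_A$, jump operators $L_j$ and stationary state in Eq. (5) achieves

$$
S_{\rm res}(\omega)\le\lambda\,S_{\rm CQNC}(\omega)\quad\text{for all }\omega. \tag{19}
$$

**Theorem 2.** For every fixed $\lambda>1$, as $C,Q\to\infty$,

$$
(1-o(1))\,C\ln\min(C,Q)\ \le\ d_{\min}\ \le\ (1+o(1))\,C\ln C. \tag{20}
$$

In particular, $d_{\min}=(1+o(1))\,C\ln C$ when $Q\ge C$.

The upper bound is Eq. (17) with $r=1$. The lower bound is proved in Appendix B, with no assumption that the ancilla is linear or weakly excited.

The logarithm has a simple origin. Back-action drives the mirror beyond $C\ln C$ quanta with probability about $1/C$. The uncancelled noise is about $C$ times the floor, so the ancilla must work even during these rare excursions. It needs one level for each quantum cell of phase space that they cover.

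For $Q\ge C$, the minimum number of qubits is thus $\log_2(C\ln C)$, up to rounding and a vanishing correction. By contrast, $N$ spins confined to their symmetric subspace have $N+1$ levels, so they need $N\ge(1-o(1))C\ln C$. The OPA lowers the laser power needed for a given $C$ by the factor $(1-4\mathcal G/\kappa)^2$, but it does not reduce the required ancilla size.

## V. Conclusion

We have given an exact theory of CQNC with a finite ancilla. A register of about $\log_2(C\ln C)$ qubits reaches the broadband floor previously derived for bosons, or the DQL at a chosen frequency. For $Q\ge C$, no asymptotically smaller ancilla stays within a fixed factor of the broadband floor.

These results assume a broadband, lossless cavity. The construction needs engineered collective couplings and includes no uncontrolled qubit decoherence. The lower bound counts all memory that acts on the ancilla, so it does not cover feedback from a controller with free classical memory. For $C>Q$, the two sides of Eq. (20) differ by the factor $\ln C/\ln Q$, and we have not closed that gap.

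## Appendix A: Drift and Stationary State

Write the two jump operators $\sqrt k\,X$ and $L$ as $\alpha_jZ+\alpha_j'Z^\dagger$, and set

$$
A=\sum_j|\alpha_j|^2,\qquad A'=\sum_j|\alpha'_j|^2,\qquad M=\sum_j\bar\alpha_j\alpha_j'.
$$

Using $\mathcal D^\dagger[L]O=\frac12(L^\dagger[O,L]+[L^\dagger,O]L)$ and $[\hat N,Z]=-Z$, we find

$$
\mathcal L^\dagger Z=-i\omega_bZ+\tfrac12(A'ZK-AKZ)+\tfrac12\big[(M-ih)Z^\dagger K-(M+ih)KZ^\dagger\big]. \tag{A1}
$$

The bosonic template has the same coefficients and $K=1$, so

$$
\mathcal L^\dagger b=-\big[i\omega_b+\tfrac12(A-A')\big]b-ih\,b^\dagger.
$$

Its moments $\langle b^\dagger b\rangle=n$ and $\langle b^2\rangle=0$ are stationary. Their equations of motion give $(A-A')n=A'$ and $M=-ih(2n+1)$, or equivalently

$$
A=qA',\qquad M-ih=q(M+ih). \tag{A2}
$$

Now insert $K=1-\varepsilon q^{\hat N}$ into Eq. (A1). The constant part of $K$ reproduces the bosonic drift. Since $Zq^{\hat N}=q\,q^{\hat N}Z$ and $q^{\hat N}Z^\dagger=q\,Z^\dagger q^{\hat N}$, the rest equals

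$$
-\frac\varepsilon2\Big\{(qA'-A)\,q^{\hat N}Z+\big[(M-ih)-q(M+ih)\big]Z^\dagger q^{\hat N}\Big\}.
$$

This vanishes by Eq. (A2), which proves property 1.

Next take $\rho=p_0q^{-\hat N}$, with $p_0=(1-q^{-1})/(1-q^{-d})$. The diagonal part of $\mathcal L\rho$ vanishes by detailed balance, because $A=qA'$. Using $\rho Z^\dagger=q^{-1}Z^\dagger\rho$, the remaining part is

$$
-\tfrac12\big[M(1-q^{-1})^2+ih(1-q^{-2})\big]Z^{\dagger2}\rho+\text{h.c.}
$$

This vanishes because $M=-ih(q+1)/(q-1)$.

Spohn's theorem states that a finite-dimensional Lindblad evolution has a unique, attracting stationary state if the span of its jump operators is closed under adjoints and has trivial commutant [19]. Here the span is that of $Z$ and $Z^\dagger$, which act irreducibly because $\ell_m>0$ for $0<m<d$. This proves property 2.

Finally,

$$
\langle1-K\rangle=\varepsilon p_0d,\qquad \langle(1-K)^2\rangle=\varepsilon^2p_0\,\frac{q^d-1}{q-1}=\varepsilon p_0d.
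$$

Substituting $\varepsilon$ and $p_0$ shows that $\varepsilon p_0d=\nu$. Then $\langle K^2\rangle=1-2\nu+\nu=1-\nu$, which proves property 3.

## Appendix B: Derivation of the Dimension Bound

We show that an ancilla obeying Eq. (19) stores a complex number, spread over a large area, that can be read back with vacuum-level error. The measurements below are thought experiments on the light leaving the ancilla. That light has the canonical quadratures $f$ and $X+w$.

Fix an integer $J\ge3$. Put $\delta=1/(J+2)$ and $\Lambda=\min(C,Q)$, and let $\Lambda\to\infty$. Error estimates may depend on $\lambda$ and $J$, but not on the ancilla. We subtract the mean of $X$, which leaves $\mathcal D[X]$ unchanged, and write $\|O\|^2=\frac12\langle O^\dagger O+OO^\dagger\rangle$.

### 1. Time intervals and the back-action amplitude

Let $\Omega_1=\sqrt{\Omega^2-\gamma^2/4}$ and $\mu=\gamma/2+i\Omega_1$. Choose consecutive intervals $I_0,G_1,I_1,\dots,G_J,I_J$, with $I_J$ starting at $t=0$.

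- The gap $G_j$ has length $\tau_j=\Lambda^{-j\delta}/\gamma$. We also set $\tau_0=1/\gamma$.
- Each window $I_j$ has length $T$, the smallest multiple of $\pi/\Omega_1$ exceeding $\Lambda^{-1+\delta}/\gamma$.

Since $\Lambda\le Q$, we have $\gamma T=(1+o(1))\Lambda^{-1+\delta}$. On all these intervals $|e^{\mu t}|=1+o(1)$.

The back-action motion can be written as

$$
u(t)=\sqrt2\,{\rm Re}\big[e^{-\mu t}\beta(t)\big],\qquad \beta(t)=\frac{i\Omega}{\sqrt2\,\Omega_1}\int_{-\infty}^te^{\mu s}f(s)\,ds.
$$

Thus $\beta$ is a classical complex Gaussian process with independent increments. Let $B$ be its value at the start of $I_0$, and let $\Delta_j$ be its increment over $G_j$. Their variances are $(1+o(1))C$ and $(1+o(1))\sigma_j^2$, where $\sigma_j^2=C\gamma\tau_j$. They are asymptotically circular, because $\langle B^2\rangle$ and $\langle\Delta_j^2\rangle$ are $O(C/Q)$. Measuring $f$ before $I_0$ and in the gaps determines $B$ and all the $\Delta_j$.

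### 2. Readout in the windows

For a signal $z(t)$, define

$$
[z]_j=\frac{\sqrt2}{T}\int_{I_j}e^{\mu t}z(t)\,dt.
$$

Because $\Omega_1T$ is a multiple of $\pi$, this filter maps a free decay $\sqrt2\,{\rm Re}(e^{-\mu t}\beta_0)$ exactly to $\beta_0$.

Let $t_j$ be the right end of $I_j$ for $j<J$, and let $t_J=0$. Put $R_j^0=[X+w+u]_j-\beta(t_j)$. This operator involves only the outgoing light in $I_j$, since

$$
u(t)-\sqrt2\,{\rm Re}\big[e^{-\mu t}\beta(t_j)\big]=\frac{\Omega}{\Omega_1}\int_{t_j}^te^{-\gamma(t-s)/2}\sin[\Omega_1(t-s)]\,f(s)\,ds.
$$

The field commutator gives the c-number

$$
[R_j^0,R_j^{0\dagger}]=\pm\frac{2i}{T^2}\iint_{I_j^2}e^{i\Omega_1(t-t')}\sin[\Omega_1(t-t')]\,dt\,dt'+o(1)=\mp1+o(1),
$$

with the upper sign for $j=J$.

Add a multiple $v_j$ of the creation or annihilation operator of a fresh vacuum mode, chosen to cancel this commutator. Then $\|v_j\|^2=\frac12+o(1)$, and $R_j=R_j^0+v_j$ is the outcome of a heterodyne-type measurement in $I_j$. With $E_j=[e]_j$ and $w_j=[w]_j$,

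$$
R_j=-\beta(t_j)+E_j+w_j+v_j.
$$

All our measurements act on disjoint parts of the light, so their outcomes have a joint distribution. Define the predictions and their errors by

$$
m_0=-B,\qquad m_j=R_{j-1}-\Delta_j,\qquad \eta_j=R_j-m_j.
$$

Then

$$
\eta_j=(E_j-E_{j-1})+(w_j-w_{j-1})+(v_j-v_{j-1})-\Delta_j'. \tag{B1}
$$

Terms with index $-1$ are zero. For $j<J$, $\Delta'_j$ is the increment of $\beta$ over $I_j$, and $\Delta'_J=0$. Direct integration gives

$$
\|\Delta_j'\|^2=O(C\gamma T),\qquad \|w_j\|^2=O\big(1/(C\gamma T)\big)=O(\Lambda^{-\delta}).
$$

### 3. Use of the noise constraint

Equation (19) implies $S_e\le2\lambda\gamma|\chi|^2S_1$. The function $\gamma|\chi|^2S_1$ is the PSD of the classical process $e_*=\sqrt2\,{\rm Re}(e^{-\mu t}\beta_*)$. Here $\dot\beta_*$ is $e^{\mu t}$ times circular complex white noise of strength $\gamma/2$.

The squared norm of a linear functional of $e$ is an integral of $S_e$ with nonnegative weight. It is therefore at most $2\lambda$ times the corresponding quantity for $e_*$.

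Now $\|\beta_*\|^2=O(1)$, and an increment of $\beta_*$ over a time $\tau$ has variance $O(\gamma\tau)$. In particular, $\|[e_*]_j-\beta_*(t_j)\|^2=O(\gamma T)$. It follows that

$$
\|E_j-E_{j-1}\|^2=O(\gamma\tau_j),\qquad 0\le j\le J. \tag{B2}
$$

### 4. Reweighting toward large excursions

Replace the Gaussian law of $B$ by the uniform law on a centred disc of area

$$
\mathcal A=\pi C(1-4\delta)\ln\Lambda,
$$

keeping the conditional state for each value of $B$ unchanged. The ratio of the new density to the old one is at most $\Lambda^{1-4\delta+o(1)}$. For large $\Lambda$ this is below $\Lambda^{1-3\delta}$.

The $E_j$ commute with $B$, so the bounds (B2) grow by at most this factor. The quantities $w_j$, $v_j$, $\Delta_j$ and $\Delta_j'$ belong to later inputs or to fresh modes, so their statistics do not change. From now on we use the reweighted law.

For $j<J$, Eqs. (B1) and (B2) and the inequality $C\ge\Lambda$ give

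$$
\|\eta_j\|^2=O\big(\Lambda^{1-3\delta}\gamma\tau_j+C\gamma T\big)=O(\Lambda^{-\delta})\,\sigma_{j+1}^2. \tag{B3}
$$

For the last window, $\gamma\tau_J=\Lambda^{-1+2\delta}$, and so

$$
\eta_J=v_J-v_{J-1}+Y,\qquad \|Y\|^2=O(\Lambda^{-\delta}).
$$

The operator $Y$ does not act on the fresh vacuum modes, so the characteristic function of $\eta_J$ factorizes. The factor from $Y$ tends to one. The other factor tends to that of a circular complex Gaussian of unit variance. For every fixed $\varrho>0$, we conclude that

$$
\Pr(|\eta_J|\le\varrho)\to1-e^{-\varrho^2}. \tag{B4}
$$

### 5. Distribution of the stored number

By definition, $m_{j+1}=m_j+\eta_j-\Delta_{j+1}$. The increment $\Delta_{j+1}$ is independent of $(m_j,\eta_j)$, because it comes from light that arrives later.

Shifting this nearly circular Gaussian by $\eta$ changes its law by $O(|\eta|/\sigma_{j+1})$ in total variation. By Eq. (B3), the laws of $m_{j+1}$ and $m_j-\Delta_{j+1}$ are therefore within $O(\Lambda^{-\delta/2})$ of each other.

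Convolution does not increase total variation. After $J$ steps, the law of $m_J$ is thus within $o(1)$ of the law of $-B-\sum_j\Delta_j$. The latter has density at most $1/\mathcal A$.

### 6. Counting levels

The number $m_J$ is fixed by measurements made before $t=0$. Given $m_J=m$, the ancilla at $t=0$ is in some state $\rho_m$.

The later inputs are independent of the past. The outcome $R_J$ therefore arises from a measurement $\Pi(dz)$ on the ancilla that does not depend on $m$. We have ${\rm tr}[\Pi(dz)\rho_m]\le{\rm tr}\,\Pi(dz)$ and $\int{\rm tr}\,\Pi(dz)=d$, so

$$
\Pr(|R_J-m_J|\le\varrho)\le o(1)+\frac1{\mathcal A}\int d^2m\int_{|z-m|\le\varrho}{\rm tr}[\Pi(dz)\rho_m]\le o(1)+\frac{\pi\varrho^2d}{\mathcal A}.
$$

Comparison with Eq. (B4) gives

$$
\liminf_{\Lambda\to\infty}\frac{d}{C\ln\Lambda}\ge(1-4\delta)\,\frac{1-e^{-\varrho^2}}{\varrho^2}.
$$

Letting $\varrho\to0$ and then $J\to\infty$ proves the lower bound in Eq. (20). ∎
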